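\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}

\begin{document}

\begin{center}
{\Large\bf Generalized Toda Theories and the\\[2mm] Non-Existence of Higher Spin Lie Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The generalized Toda theory of Brink and Vasiliev is based on the higher spin algebra $hs[d]\supset sl(2,\R)$. Its field equation follows from a WZNW$\to$Toda reduction of currents, but the existence of a group and an action behind these currents was left open. We prove that, unless $d$ is a non-zero integer, $hs[d]$ has no non-zero homomorphism into the Lie algebra of any locally convex Lie group with an exponential map. Thus no completion or enlargement of the algebra integrates to such a group. The obstruction extends to quotients of the enveloping algebra of any non-compact simple Lie algebra, and excludes such groups for the AdS higher spin algebras in all higher dimensions. A WZNW action does exist as a power series around the Liouville sector. It reduces to the Brink--Vasiliev action and gives a map to free fields. The series diverges, and $sl(2,\R)$ cannot be enlarged to any subalgebra that can be treated exactly.
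\end{abstract}

\section{Introduction}

Brink and Vasiliev \cite{BV} introduced a Toda theory with a continuous parameter $d$, which becomes the $A_{N-1}$ theory at $d=N$. Its underlying Lie algebra is the higher spin algebra $hs[d]$, also known as the algebra of matrices of complex size \cite{Feigin,Vasiliev}. Wyllard \cite{Wyllard} derived the field equation and the ${\cal W}$ algebra of the model by WZNW$\to$Toda reduction \cite{FORTW}. The hamiltonian reduction of the current algebra had also been studied by Khesin and Malikov \cite{KM}.

For non-integer $d$ the derivation in \cite{Wyllard} uses only the currents and their constraints, since no group was available. Whether there is a WZNW action was posed there as an open problem.

Several partial results on the group are known. Dixmier \cite{Dixmier} determined which elements exponentiate to automorphisms of the algebra when only finite sums of generators are allowed. Most do not. Bekaert \cite{Bekaert} discusses a similar obstruction for algebras of differential operators. The work closest to ours is that of Monnier \cite{Monnier}. He points out, following Luminet, that the associative algebra has no submultiplicative norm. For $0<d<1$ he constructs a topological group of unitary operators, which is not a Lie group in its natural topology. He also raises the question of a completion of $hs[d]$ in which the exponentials make sense. These results leave open the usual remedy, which is to pass to a larger, say Fr\'echet, Lie algebra. That remedy works for the real Witt algebra, which also cannot be integrated as it stands or in a Banach completion, but lies in the Lie algebra of ${\rm Diff}(S^1)$.

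In this paper we show that no such remedy exists for $hs[d]$. We allow any locally convex Lie algebra. We do not assume that it is complete, that $hs[d]$ is dense in it, or that the trace or the associative product extends to it. No exponential series is assumed to converge. The key observation is that the flows of $(T^0)^3$ and $(T^0)^5$ are related by a heat equation. If both flows exist, this equation forces analyticity, and analyticity forces finite-dimensional representations.

Some of the ideas have antecedents. A different heat equation, on a finite-dimensional group, was used by Nelson \cite{Nelson} to produce analytic vectors. The link between entire functions on a complex semisimple group and finite-dimensional representations appears in \cite{Goodman,Taylor}. Non-integrability theorems for Lie algebras of vector fields are due to Omori and to Lempert, and are reviewed in \cite{Neeb}.

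In section 2 we review the model. Section 3 contains the heat equation, and section 4 the general obstruction. In section 5 we apply it to $hs[d]$, to the Toda potential and to higher dimensions. In section 6 we construct the perturbative WZNW action and carry out its reduction. Section 7 is a short discussion.

\section{Review of the Generalized Toda Model}

We use the conventions of \cite{BV,Wyllard}, where $d=\nu+\frac12$. Let ${\cal A}$ be the complex associative algebra with generators $T^0,T^\pm$ and relations
\begin{equation}
[T^0,T^\pm]=\pm T^\pm,\qquad [T^-,T^+]=2T^0,\qquad
T^+T^-=(T^0-\tfrac12)^2-\tfrac14d^2 . \label{rel}
\end{equation}
The real span of the generators is $sl(2,\R)$. The last relation sets the Casimir element $C=(T^0)^2-T^0-T^+T^-$ equal to $c=(d^2-1)/4$.

Under $sl_2$ we have ${\cal A}=\bigoplus_{j\ge0}V_j$, where $V_j$ is the spin $j$ module generated by $(T^+)^j$. The projection on $V_0=\C$ is a trace, and \cite{BV}
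\begin{equation}
\tr\, e^{xT^0}=\frac{\sinh(xd/2)}{d\,\sinh(x/2)} \label{char}
\end{equation}
as a power series in $x$, with the limit understood at $d=0$. The complex higher spin algebra is $\cG_\C=\bigoplus_{j\ge1}V_j$.

We call $d$ {\em exceptional} if it is a non-zero integer, and {\em generic} otherwise. For $d=\pm N$ the form $\tr(XY)$ has kernel $\bigoplus_{j\ge N}V_j$, and the quotient of $\cG_\C$ by this ideal is $sl_N$. For generic $d$ the form is non-degenerate.

The real span of the odd powers of elements of $sl(2,\R)$ is a Lie algebra $\cG_{\min}$. It underlies the $B$ and $C$ type models. For real $d^2$, the traceless polynomials with real coefficients form a real form $\cG$ of $\cG_\C$, and $\cG_{\min}$ is its part with odd $j$. Multiplying the part with even $j$ by $i$ gives the unitary real form used in \cite{Monnier}. Both real forms contain $\cG_{\min}$.

The eigenvalues of $\ad T^0$ give a splitting $\cG=\cG_-\oplus\cG_0\oplus\cG_+$. The Toda field $\phi$ lies in $\cG_0$, and its action and field equation are
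\begin{gather}
S_{\rm T}=\int\tr\big(\pa_+\phi\,\pa_-\phi+2\,T^+e^{-\phi}T^-e^{\phi}\big)\,d^2z , \label{ST}\\
\pa_+\pa_-\phi=[T^+,e^{-\phi}T^-e^{\phi}] . \label{toda}
\end{gather}
To obtain them from a WZNW model one writes $g=g_-e^{-\phi}g_+$ and imposes
\begin{equation}
\pa_+g\,g^{-1}\in T^++\cG_0+\cG_- ,\qquad
-g^{-1}\pa_-g\in T^-+\cG_0+\cG_+ . \label{con}
\end{equation}
A group suitable for this purpose must at least contain the one-parameter subgroups generated by $T^\pm$ and by the elements of $\cG_0$. We will need only four of them.

\section{Integrable Elements and the Heat Equation}

Let $\cL$ be a locally convex Lie algebra, that is, a real Hausdorff locally convex space with a continuous Lie bracket. We call $X\in\cL$ {\em integrable} if there is a one-parameter group $\alpha^X_t$ of automorphisms of $\cL$ such that $(t,v)\mapsto\alpha^X_tv$ is continuous and
\begin{equation}
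\frac{d}{dt}\,\alpha^X_tv=\alpha^X_t[X,v] . \label{flow}
\end{equation}
Suppose that $\cL$ is the Lie algebra of a Lie group modelled on a locally convex space, and that $X$ generates a smooth one-parameter subgroup. Then $X$ is integrable, because the adjoint action is smooth \cite{Neeb}. In particular, all elements are integrable if the group has an exponential map. This includes Banach Lie groups, loop groups, diffeomorphism groups of compact manifolds, and all regular Lie groups.

Real multiples of an integrable element are integrable, and so are its images under topological automorphisms. Moreover,
\begin{equation}
\alpha^X_tv=e^{t\,\ad X}v\qquad\mbox{if }(\ad X)^nv=0\mbox{ for some }n, \label{nil}
\end{equation}
since $\alpha^X_{-t}e^{t\,\ad X}v$ has zero derivative.

Now let $\fg$ be a real semisimple Lie algebra without compact factors, and let $U$ be the enveloping algebra of $\fg_\C$. Let $\sigma$ be the antiautomorphism of $U$ which is $-1$ on $\fg$. Its $-1$ eigenspace $U^-$ is a Lie algebra, spanned by the odd powers of elements of $\fg$. We treat two cases together:
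\[
\fu=U,\quad p=1,\qquad\mbox{or}\qquad \fu=U^-,\quad p=\tfrac12(1-\sigma).
\]
In both cases $p$ projects $U$ onto $\fu$. Let $\rho:\fu\to\cL_\C$ be a homomorphism of complex Lie algebras.

We call a sequence $v_n$ in $\cL_\C$ {\em small} if for each continuous linear form $\ell$ there is a constant $B$ such that
\begin{equation}
|\ell(v_n)|\le B^{n+1}\sqrt{n!}\qquad\mbox{for all }n . \label{small}
\end{equation}
Small sequences form a vector space which is preserved by continuous linear maps. The result of this section is the following estimate.

\medskip\noindent
{\bf (A)} {\em Let $Y\in\fg$, and suppose that $\rho(Y^3)$ and $\rho(Y^5)$ are integrable elements of $\cL$. If $w\in\fu$ satisfies $[Y,w]=aw$ with ${\rm Re}\,a\ne0$, then the sequence $\rho([w,pY^n])$ is small.}

\medskip
To show this, put $Mu=\frac12(Yu+uY)$ and $P_n=\ad (Y^n)$. On the eigenspace of $\ad Y$ with eigenvalue $a$, left and right multiplication by $Y$ are $M\pm a/2$. On that space we therefore have
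\begin{equation}
P_n=(M+\tfrac a2)^n-(M-\tfrac a2)^n . \label{Pn}
\end{equation}
In particular $P_3=3aM^2+\frac14a^3$ and $P_5=5aM^4+\frac52a^3M^2+\frac1{16}a^5$. Eliminating $M^2$ gives
\begin{equation}
9aP_5\,w=(5P_3^2+5a^3P_3-a^6)\,w . \label{key}
\end{equation}

Let $\alpha_s$ and $\beta_t$ be the flows of $\rho(Y^3)$ and $\rho(Y^5)$, extended to $\cL_\C$. For $u\in\fu$ define the continuous function
\[
f_u(s,t)=\ell\big(\beta_t\alpha_s\rho(u)\big).
\]
By (\ref{nil}), the automorphism $\alpha_s$ fixes $\rho(Y^5)$, so it commutes with $\ad\rho(Y^5)$. Hence (\ref{flow}) gives $\pa_sf_u=f_{P_3u}$ and $\pa_tf_u=f_{P_5u}$. All the $f_u$ are thus smooth, and $f=f_w$ satisfies
\begin{equation}
9a\,\pa_tf=5\,\pa_s^2f+5a^3\pa_sf-a^6f . \label{pde}
\end{equation}

Every smooth solution of (\ref{pde}) near the origin has $f(s,0)$ analytic at $s=0$. We recall the classical argument, since the coefficients are complex. The function $h=e^{a^3s/2+a^5t/4}f$ obeys
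\[
\pa_th=\kappa\,\pa_s^2h,\qquad \kappa=\frac5{9a}.
\]
Reversing $t$ if necessary, we may assume ${\rm Re}\,\kappa>0$. Choose a smooth compactly supported cutoff $\chi$ which equals 1 on a square $|s|,|t|\le r$, and put $k=(\pa_t-\kappa\pa_s^2)(\chi h)$. For $|s|<r$,
\begin{equation}
h(s,0)=\int_{t'<0}\frac{k(s',t')}{\sqrt{4\pi\kappa|t'|}}\,
\exp\Big(-\frac{(s-s')^2}{4\kappa|t'|}\Big)\,ds'dt' .
\end{equation}
On the compact support of $k$, either $|t'|\ge r$ or $|s'|\ge r$. In the second case ${\rm Re}\,[(s-s')^2/\kappa]\ge0$ for all complex $s$ in a fixed small disc around 0. For $s$ in this disc the integrand is therefore bounded by a constant times $|t'|^{-1/2}$, and the integral is holomorphic in $s$.

The Taylor series of $e^{-a^3s/4}f(s,0)$ is $\sum_n(3as)^n\,\ell\rho(M^{2n}w)/n!$. Its convergence gives
\[
|\ell\rho(M^{2n}w)|\le B^{n+1}n!\le B^{n+1}\sqrt{(2n)!}\, .
\]
If $\fu=U^-$, only odd $n$ matter in (A), and for these (\ref{Pn}) contains only even powers of $M$. If $\fu=U$, we apply the same estimate to the eigenvector $Mw$ to control the odd powers. In both cases the binomial expansion of (\ref{Pn}) proves (A).

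\section{The General Obstruction}

We call $Y\in\fg$ {\em admissible} if $\ad Y$ is diagonalizable over $\C$ and has, on each simple factor of $\fg$, an eigenvalue with non-zero real part. The second condition is open. It can be satisfied because no factor is compact. Since regular semisimple elements are open and dense, there are non-empty open sets of admissible elements.

For a two-sided ideal $I$ of $U$, let $\hat I$ be the common kernel of all finite-dimensional irreducible representations which vanish on $I$. If there are none, $\hat I=U$. Our main result is the following.

\medskip\noindent
{\bf (B)} {\em Let $\rho:\fu\to\cL_\C$ vanish on $I\cap\fu$. Suppose that $\rho(Y^3)$ and $\rho(Y^5)$ are integrable elements of $\cL$ for all $Y$ in a non-empty open set $O$ of admissible elements. Then
\[
\rho\big([\fg,\hat I\cap\fu]\big)=0 .
\]
In particular, if $U/I$ has no non-zero finite-dimensional representation, then $\rho(\fg)=0$.}

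\medskip
The proof has four steps. We denote by $\Omega\in U$ the Casimir element of the Killing form. It is central and $\sigma$-invariant.

\medskip
{\em An estimate in all directions.} Fix $Y\in O$ and $k\ge0$. Let $\mathfrak s$ be the space of all $Z\in\fg_\C$ for which the sequence $\rho([Z,\Omega^kpY^n])$ is small. It is a subalgebra, because
\[
\rho([[Z,Z'],u])=[\rho(Z),\rho([Z',u])]-[\rho(Z'),\rho([Z,u])]
\]
and the bracket of $\cL$ is continuous. Statement (A), applied to $w=\Omega^kZ$, shows that $\mathfrak s$ contains the sum $\mathfrak n$ of the eigenspaces of $\ad Y$ whose eigenvalues have non-zero real part.

The remaining eigenspaces normalize $\mathfrak n$. Hence the subalgebra generated by $\mathfrak n$ is an ideal of $\fg_\C$. This ideal is stable under complex conjugation and meets the complexification of every simple factor of $\fg$. It follows that $\mathfrak s=\fg_\C$.

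\medskip
{\em Entire functions.} From now on fix $Z\in\fg$ and a continuous linear form $\ell$, and define a linear form on $U$ by
\[
\psi(u)=\ell\rho([Z,pu]).
\]
For fixed $k$, the function $\psi(\Omega^kY^n)$ is a homogeneous polynomial of degree $n$ in $Y$. By the first step, $O$ is the union of the relatively closed sets
\[
\{Y\in O:\ |\psi(\Omega^kY^n)|\le B^{n+1}\sqrt{n!}\ \mbox{ for all }n\},\qquad B=1,2,\dots
\]
By Baire's theorem one of them contains a cube.

Bernstein's inequality says that a polynomial of degree at most $n$, bounded by 1 on $[-1,1]$, is bounded by $(2|x|+1)^n$ at $x\in\C$. We apply it in each coordinate. The estimate on the cube then extends, with a larger $B$, to any bounded subset of $\fg_\C$. Therefore
\begin{equation}
\Phi_k(Y)=\sum_{n\ge0}\frac{\psi(\Omega^kY^n)}{n!}
\end{equation}
is an entire function on $\fg_\C$.

\medskip
{\em Passage to the compact group.} Let $K$ be the simply connected compact group whose Lie algebra $\mathfrak k$ is a compact real form of $\fg_\C$. Let $D\subset\mathfrak k$ be the bounded convex set on which all eigenvalues of $\ad Y$ have modulus less than $2\pi$. We use two standard facts from the description of $K$ by its fundamental alcove \cite{compact}.
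\begin{itemize}
\item The exponential map is an analytic diffeomorphism of $D$ onto an open set $K_0\subset K$, whose complement consists of singular elements.
\item The singular elements lie in a finite union of smooth images of compact manifolds of dimension at most $\dim K-3$.
\end{itemize}
In particular, the $\delta$-neighbourhood of $K\setminus K_0$ has volume $O(\delta^3)$.

Define $F_k(e^Y)=\Phi_k(Y)$ for $Y\in D$. These functions are analytic on $K_0$. They are bounded, because the $\Phi_k$ are entire. Let $U$ act by left invariant differential operators. Then
\begin{equation}
(uF_k)(1)=\psi(\Omega^ku), \label{taylor}
\end{equation}
since this holds for the powers $u=Y^n$ with $Y\in\mathfrak k$, which span $U$. Thus $\Omega F_k$ and $F_{k+1}$ have the same Taylor series at 1. As $K_0$ is connected, $\Omega F_k=F_{k+1}$ on $K_0$.

This equation holds on all of $K$ in the sense of distributions. To see this, choose cutoffs $\chi_\delta$ which vanish near $K\setminus K_0$, equal 1 outside its $\delta$-neighbourhood, and have $j$th derivatives of size $O(\delta^{-j})$. For smooth $\eta$ we have
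\[
\int_KF_k\,\Omega(\chi_\delta\eta)=\int_KF_{k+1}\,\chi_\delta\eta .
\]
Removing $\chi_\delta$ changes either side by at most $O(\delta^{-2}\delta^3)$, which tends to zero.

Up to sign, $\Omega$ is the Laplacian of $K$, and we have shown that $\Omega^kF_0\in L^2(K)$ for all $k$. So $F_0$ extends smoothly to $K$, and its Peter--Weyl series converges with all derivatives. We write this series as $F_0(g)=\sum_\pi{\rm Tr}\,(a_\pi\pi(g))$, where $\pi$ runs over the finite-dimensional irreducible representations. Equation (\ref{taylor}) becomes
\begin{equation}
\psi(u)=\sum_\pi{\rm Tr}\,\big(a_\pi\pi(u)\big). \label{PW}
\end{equation}

\medskip
{\em The ideal.} Put $I'=I$ if $\fu=U$, and $I'=I\cap\sigma(I)$ if $\fu=U^-$. In both cases $I'$ is a two-sided ideal on which $\psi$ vanishes. For $u\in I'$, the function $uF_0$ has zero Taylor series at 1, by (\ref{taylor}). It therefore vanishes on $K_0$, and by continuity on $K$. Hence $\pi(u)a_\pi=0$ for all $\pi$.

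Now $\pi(I')$ is an ideal of a full matrix algebra, so it is either zero or contains the identity. Thus $a_\pi\ne0$ implies $\pi(I')=0$. If $\fu=U$, this gives $\pi(\hat I)=0$. If $\fu=U^-$, we have $\pi(I)\,\pi(\sigma I)=0$, so $I$ annihilates $\pi$ or its dual $\pi^*$. Since $\pi^*(u)=-\pi(u)^T$ for $u\in U^-$, in either case $\pi(\hat I\cap U^-)=0$.

It now follows from (\ref{PW}) that $\ell\rho([Z,u])=0$ for all $u\in\hat I\cap\fu$. Continuous linear forms separate the points of $\cL_\C$, and (B) is proved.

\medskip
The ideal $\hat I$ cannot be enlarged when $I$ is stable under complex conjugation. Indeed, take for $\cL$ the product of the matrix algebras of all $\pi$ with $\pi(I)=0$. Every element of $\cL$ is integrable, and the natural $\rho$ has kernel $\hat I\cap\fu$.

\section{Consequences for the WZNW and Toda Models}

We now return to the algebra of section 2.

\medskip\noindent
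{\bf (C)} {\em Let $\fh$ be a real Lie algebra with $\cG_{\min}\subset\fh\subset\cG_\C$. Let $\rho:\fh\to\cL$ be a homomorphism such that the images of
\[
T^+,\quad T^-,\quad (T^0)^3,\quad (T^0)^5
\]
are integrable. If $d\in\C$ is generic, then $\rho=0$. If $d=\pm N$ and $\fh$ is $\cG_{\min}$ or a real form of $\cG_\C$, then $\rho$ factors through the image of $\fh$ in $sl_N$.}

\medskip
The elements $Y=r\,e^{s\,\ad T^+}e^{t\,\ad T^-}T^0$ with $r>0$ are admissible and fill a neighbourhood of $T^0$ in $sl(2,\R)$. The operators $\ad T^\pm$ are locally nilpotent. So by (\ref{nil}), $\rho(Y^3)$ and $\rho(Y^5)$ are obtained from $\rho((T^0)^3)$ and $\rho((T^0)^5)$ by rescaling and by the flows of $\rho(T^\pm)$. They are therefore integrable.

Let $d$ be generic. We pull $\rho$ back to the real span of the odd powers in $U$, and extend it complex linearly to $U^-$. Let $I$ be generated by the real central element $(C-c)(C-\bar c)$. Then $I\cap U^-=(C-c)(C-\bar c)U^-$, and the extended map vanishes on this space. In the irreducible representation of dimension $N$ we have $C=(N^2-1)/4$, which differs from $c$ and $\bar c$. Hence $\hat I=U$, and (B) gives $\rho(sl(2,\R))=0$. But $\fh$ is a sum of non-trivial irreducible $sl(2,\R)$ modules, so $\fh=[sl(2,\R),\fh]$ and $\rho=0$.

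For $d=\pm N$ we complexify $\rho$, set $\rho(1)=0$ if $\fh$ is a real form of $\cG_\C$, and apply (B) with $I=(C-c)U$. Here $\hat I/I=\bigoplus_{j\ge N}V_j$ and $[sl_2,V_j]=V_j$. This completes the proof of (C).

Thus a Lie group on which the reduction of section 2 can be performed exists only for exceptional $d$. Even then it sees only the finite-dimensional quotient of the algebra.

\medskip
One might try to exponentiate only some of the higher spins. This is also impossible.

\medskip\noindent
{\bf (D)} {\em Let $d$ be generic with $d^2$ real. No subalgebra $\fh$ with $sl(2,\R)\subsetneq\fh\subset\cG$ embeds in the Lie algebra of a Lie group with an exponential map.}

\medskip
By (C) it is enough to show that $\fh\supset\cG_{\min}$. This is an elementary computation with the orthogonal polynomials of \cite{LS}. Put $y=T^0+\frac12$ and $\Delta q(y)=q(y+\frac12)-q(y-\frac12)$. The grade one element of $V_{n+1}$ is $T^+q_n(y)$, with $q_n$ monic of degree $n$. By (\ref{rel}), the eigenvalue equation of the adjoint Casimir operator is
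\[
\Delta^2\big((y^2-\tfrac14d^2)\,q_n\big)=(n+1)(n+2)\,q_n .
\]
Comparing coefficients gives
\[
q_n=y^n+s_ny^{n-2}+\dots,\qquad
s_n=\frac{n(n-1)\big((n+1)(n+2)-3d^2\big)}{24(2n+1)} .
\]
For the linear form $\tau(q)=\tr(T^-T^+q(y))$, the value $\tau(q_mq_n)$ is non-zero exactly when $m=n$, since the $V_j$ are orthogonal and non-degenerate.

The subalgebra $\fh$ is the sum of the real parts of the $V_{n+1}$, with $n$ in some set $\Sigma$ which contains a positive integer. Since $[r(T^0),T^+q]=T^+(\Delta r)\,q$, the span of the $q_n$ with $n\in\Sigma$ is closed under multiplication. So $\Sigma$ is closed under addition, and is unbounded. We have
\[
q_n^2=q_{2n}+(2s_n-s_{2n})\,q_{2n-2}+\dots,\qquad s_n\sim n^3/48 .
\]
Hence $\Sigma$ contains $2n$ and $2n-2$ for large $n\in\Sigma$. Finally $\tau(q_{2n}q_{2n-2}q_2)=\tau(q_{2n}^2)\ne0$, so $q_2$ occurs in $q_{2n}q_{2n-2}$. Thus $\Sigma$ contains 2, and with it all even numbers. This proves (D).

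\medskip
The heat equation also restricts the Toda action directly, without reference to a group. Consider the potential in (\ref{ST}) on a plane in field space,
\[
V(s,t)=\tr\big(T^+e^{-\phi}T^-e^{\phi}\big),\qquad \phi=s(T^0)^3+t(T^0)^5 .
\]
This is a well-defined formal power series. Equation (\ref{key}), with $Y=-T^0$, $w=T^-$ and $a=1$, gives
\begin{equation}
9\,\pa_tV=5\,\pa_s^2V+5\,\pa_sV-V . \label{Veq}
\end{equation}
The same equation must hold for any linear extension of the trace to exponentials which allows differentiation under the trace. Brink and Vasiliev use equations of this kind to compute the potential for exceptional $d$.

\medskip\noindent
{\bf (E)} {\em For generic $d$, the series $V(s,0)$ has zero radius of convergence, and no smooth solution of (\ref{Veq}) near the origin has $V$ as its Taylor series.}

\medskip
Indeed, the formula for $P_3$ gives
\[
V(s,0)=e^{s/4}\sum_n\frac{(3s)^n}{n!}\,m_{2n},\qquad m_n=\tr\big(T^+T^-(T^0-\tfrac12)^n\big).
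\]
From (\ref{rel}) and (\ref{char}) we find
\begin{equation}
\sum_n m_n\frac{x^n}{n!}=\Big(\pa_x^2-\frac{d^2}4\Big)\Big[\frac{\sinh(xd/2)}{d}\,\coth\frac x2\Big].
\end{equation}
This function is even, and for generic $d$ its nearest poles are at $x=\pm2\pi i$. So $\limsup|m_{2n}/(2n)!|^{1/2n}=1/(2\pi)$, and $V(s,0)$ diverges for all $s\ne0$. By section 3, a smooth solution of (\ref{Veq}) would be analytic in $s$. This proves (E).

\medskip
Statement (B) applies equally in higher dimensions. The higher spin algebra of $AdS_{n+1}$, $n\ge3$, is the enveloping algebra of $\fg=so(n,2)$ divided by the annihilator of the free conformal scalar field \cite{Eastwood,JM}. Its minimal subalgebra is the real span of the odd powers of elements of $\fg$. In the normalization where the quadratic Casimir element is non-negative on finite-dimensional representations, its value on the scalar is $-(n^2-4)/4$. We take for $I$ the ideal which imposes this negative value, so that $\hat I=U$. It follows that {\em every homomorphism of the minimal higher spin algebra into the Lie algebra of a Lie group with an exponential map annihilates $so(n,2)$.}

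The same then holds for any Lie algebra containing the minimal one, such as its non-minimal and matrix extensions. The argument also covers the de Sitter form $so(n+1,1)$, and the algebra of the free fermion, where the Casimir value is $-(n-1)(n+2)/8$.

\section{The Perturbative WZNW Action}

Let $d$ be generic with $d^2$ real. In view of (D), we keep $SL(2,\R)$ exact and expand in all other directions. Once the group is chosen, the arguments are those of the finite-dimensional case \cite{FORTW,Wyllard,LezSav}.

Let $\epsilon$ be a formal parameter. The exponentials $e^X$ with $X\in\epsilon\,\cG[[\epsilon]]$ form a group, on which $SL(2,\R)$ acts. Let $\Gamma$ be the semidirect product, with elements $g=e^X\gamma$. Its Lie algebra $sl(2,\R)\oplus\epsilon\,\cG[[\epsilon]]$ contains the higher spins only with a factor of $\epsilon$, so there is no conflict with (C).

All Lie algebra valued fields below lie in this algebra. At each order in $\epsilon$ they are smooth functions with values in a finite-dimensional subspace of $\cG$. In particular, $\phi$ is a multiple of $T^0$ at order zero. Surface terms are dropped.

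\medskip\noindent
{\bf (F)} {\em There is a WZNW action on $\Gamma$, with values in $\R[[\epsilon]]$, whose gauged version reduces to (\ref{ST}). Locally, the solutions of (\ref{toda}) are exactly the fields obtained from free fields by the map (\ref{back}) below.}

\medskip
Put $J=\pa_+g\,g^{-1}$ and $\omega=\delta g\,g^{-1}$, and consider the one-form on field space
\[
\varpi=-2\int\tr(\omega\,\pa_-J)\,d^2z .
\]
For two commuting variations we have $\delta_1\omega_2-\delta_2\omega_1=[\omega_1,\omega_2]$ and $\delta_iJ=\pa_+\omega_i+[\omega_i,J]$. After integration by parts, the exterior derivative of $\varpi$ is $-2\int\pa_-\tr([\omega_1,\omega_2]J)\,d^2z=0$.

On fields with $X=0$, $\varpi$ is the variation of the ordinary $SL(2,\R)$ action $S_{\rm W}(\gamma)$. Its Wess--Zumino term is single valued, since $SL(2,\R)$ retracts to a circle. Let $J_\tau$ be the current of $e^{\tau X}\gamma$, and define
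\begin{equation}
S_{\rm W}(g)=S_{\rm W}(\gamma)-2\int_0^1d\tau\int\tr(X\,\pa_-J_\tau)\,d^2z . \label{SW}
\end{equation}
Each order in $\epsilon$ is a finite sum. Since $\varpi$ is closed, the homotopy formula gives $\delta S_{\rm W}=\varpi$. The field equation is therefore $\pa_-J=0$.

We also have the Polyakov--Wiegmann identity
\[
S_{\rm W}(gh)=S_{\rm W}(g)+S_{\rm W}(h)+2\int\tr(g^{-1}\pa_-g\;\pa_+h\,h^{-1})\,d^2z ,
\]
because its two sides have the same variation and agree on $SL(2,\R)$. On the subgroups $\Gamma_\pm$ generated by the positive and negative grades, the action vanishes by the grading. It follows that
\begin{align}
S=S_{\rm W}(g)+2\int\tr\big[&A_-(\pa_+g\,g^{-1}-T^+)+A_+(g^{-1}\pa_-g+T^-)\nonumber\\
&+A_-gA_+g^{-1}\big]\,d^2z , \label{gauged}
\end{align}
where $A_+$ has positive and $A_-$ negative grades, is invariant under
\begin{gather*}
g\to h_-gh_+^{-1},\qquad h_\pm\in\Gamma_\pm,\\
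A_-\to h_-A_-h_-^{-1}+h_-\pa_-h_-^{-1},\qquad
A_+\to h_+A_+h_+^{-1}+\pa_+h_+\,h_+^{-1}.
\end{gather*}
The terms containing $T^\pm$ change by total derivatives.

If $\gamma$ has a Gauss decomposition $\gamma_-\gamma_0\gamma_+$, then so has $g$. To find it, write $g=\gamma_-e^{X'}\gamma_0\gamma_+$ and factor $e^{X'}=e^{X_-}e^{X_0}e^{X_+}$, which can be done uniquely order by order. On this cell we can choose the gauge $g=e^{-\phi}$. The equations for $A_\pm$ then give
\[
A_+=e^{\phi}T^+e^{-\phi},\qquad A_-=-e^{-\phi}T^-e^{\phi},
\]
and substitution in (\ref{gauged}) gives (\ref{ST}).

We turn to the map to free fields, which was worked out in \cite{Wyllard} for $d=2$. Let $\theta$ be a grade zero field with $\pa_+\pa_-\theta=0$, and let $\phi_0$ be a constant of grade zero. Define $b_\pm(z^\pm)\in\Gamma$ by
\[
\pa_+b_+\,b_+^{-1}=T^+-\pa_+\theta,\qquad -b_-^{-1}\pa_-b_-=T^--\pa_-\theta,\qquad b_\pm(0)=1 .
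\]
These are linear equations in $SL(2,\R)$ at order zero, and quadratures at each higher order. Near the origin, define $\phi$ by
\begin{equation}
b_+e^{-\phi_0}b_-=g_-e^{-\phi}g_+ . \label{back}
\end{equation}
The left side satisfies $\pa_-J=0$ and the constraints (\ref{con}). In terms of the right side, the constraints are equivalent to
\begin{equation}
\pa_+g_+\,g_+^{-1}=e^{\phi}T^+e^{-\phi},\qquad g_-^{-1}\pa_-g_-=-e^{-\phi}T^-e^{\phi}. \label{gpm}
\end{equation}
Given (\ref{gpm}), conjugation by $g_-$ turns $\pa_-J=0$ into
\[
[\pa_+-T^++\pa_+\phi,\ \pa_--e^{-\phi}T^-e^{\phi}]=0,
\]
which is (\ref{toda}).

Conversely, let $\phi$ solve (\ref{toda}). Solve (\ref{gpm}) with $g_\pm=1$ on $z^\pm=0$. Then $g=g_-e^{-\phi}g_+$ satisfies $\pa_-J=0$, so
\[
g(z^+,z^-)=g(z^+,0)\,g(0,0)^{-1}g(0,z^-).
\]
This has the form (\ref{back}), with $\phi_0=\phi(0,0)$ and $\theta=\phi(z^+,0)-\phi(0,z^-)$. This proves (F).

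\section{Discussion}

We have answered the question of \cite{Wyllard}. For generic $d$, the generalized Toda action is the reduction of the WZNW action (\ref{SW}), to all orders around the Liouville sector. The expansion diverges, and it does not come from a WZNW model on a Lie group in which the factors of the Gauss decomposition exist. The same obstruction excludes a Lie group with an exponential map as the structure group of higher spin gravity. It does not affect the ${\cal W}$ algebra, whose brackets involve only finite sums. It is also consistent with \cite{Monnier}, where the group is not required to act smoothly on a Lie algebra.

Our hypotheses leave some cases aside. Lie groups without an exponential map have recently been constructed \cite{HS}. Statement (C) applies to these too, unless they lack one of the four one-parameter subgroups listed there, in which case the Gauss decomposition cannot be written down. We have not treated real forms based on $su(2)$, where ${\rm Re}\,a=0$ and (\ref{pde}) is a Schr\"odinger equation, nor the limit $d=\infty$. Finally, section 3 uses both signs of $t$. Semigroups, and actions defined only on a cone in field space, are therefore not excluded.

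\end{document}
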